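\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nC}{\mathbb{C}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Recursion for Asymptotic Regularity of Ideal Sheaves]
{A Recursion for Asymptotic Regularity of Ideal Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sI$ be an ideal sheaf on $\nP^n$ whose $s$-invariant equals its
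generating degree $d$. A theorem of Niu says that $\reg\sI^t=dt+e$ for large
$t$, where $e\geq 0$ is the relative regularity of the blowing-up along $\sI$.
We give an elementary proof. One Koszul complex shows that the integers
$e_t=\reg\sI^t-dt$ eventually satisfy
$e_{t+1}\leq\max\{e_t,\,e_{t-1}-1,\,e_{t-2}-2,\dots\}$, and any sequence of
nonnegative integers with this property is eventually constant. The same
complex then identifies the constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The purpose of this paper is to reduce the linearity of the
asymptotic Castelnuovo--Mumford regularity of an ideal sheaf to an observation
about sequences of integers. The ground field is $\nC$, and $\sI$ always
denotes a nonzero coherent ideal sheaf on $\nP^n$, $n\geq 1$.

For a homogeneous ideal $I$ in a polynomial ring, $\reg I^t$ is a linear
function of $t$ when $t$ is large. This is due to Kodiyalam \cite{K} and to
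Cutkosky, Herzog and Trung \cite{CHT}; a streamlined proof is given by Bruns,
Conca and Varbaro \cite{BCV}. Ideal sheaves behave differently. Cutkosky, Ein
and Lazarsfeld \cite{CEL} proved that $(\reg\sI^t)/t$ tends to the
$s$-invariant of $\sI$, which may be irrational. The main theorem of Niu
\cite[Theorems 1.1 and 2.10]{N} restores linearity when $s$ is as large as
possible.

\begin{theorem}[Niu]\label{thm:main}
Let $d$ be the least integer for which $\sI(d)$ is globally generated, and
assume that the $s$-invariant of $\sI$ equals $d$. Then there is an integer
$e\geq 0$ such that
$$\reg\sI^t=dt+e\quad\text{for all } t\gg 0.$$
Moreover $e=\reg_q\sO_W=b_1(\sO_W)$, where $W$ is the blowing-up of $\nP^n$
along $\sI$.
\end{theorem}

\noindent The last two numbers come from the relative regularity and the
biregularity of $W$. They are defined in Section 3.

We know of two earlier arguments. Niu embeds $W$ in a product of projective
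spaces. He compares its relative regularity and its biregularity by the Leray
spectral sequence and Serre vanishing, decides when they are finite by the
formal function theorem, and transfers the result back to $\nP^n$. The shorter
argument is that of Chardin \cite[Corollary 1.2, Theorems 4.1 and 5.3]{C},
which precedes Niu's and builds on work of Eisenbud and Harris \cite{EH} and of
H\`a \cite{Ha}. It rests on a finiteness theorem for the local cohomology of
the whole bigraded Rees algebra \cite[Theorem 2.1]{C}, proved there with a free
resolution and the spectral sequences of a double complex. That theorem
supplies two things: an upper bound for
$$e_t=\reg\sI^t-dt$$
which is uniform in $t$, and the finite generation of the cohomology of all the
powers, in a given twist, as a module over a polynomial ring.

Our proof of linearity needs neither of these as an input, and it computes no
cohomology on $W$. From Hilbert's basis theorem and the long exact sequence of
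cohomology on $\nP^n$ we get
\begin{equation}\label{eq:rec}
e_{t+1}\leq\max\{e_t,\ e_{t-1}-1,\ e_{t-2}-2,\ \dots,\ e_0-t\}
\quad\text{for } t\gg 0.
\end{equation}
The hypothesis $s=d$ gives $e_t\geq 0$. These two inequalities alone force
$e_t$ to be eventually constant.

The closest precedent for (\ref{eq:rec}) is \cite[Proposition 1.1]{EH}: for an
ideal $I$ of finite colength generated in one degree $d$, the sequence
$\reg I^t-dt$, $t\geq 1$, is weakly decreasing. As remarked there, this fails
for general ideals, and (\ref{eq:rec}) may be seen as the part of it that
survives. The ingredients of (\ref{eq:rec}) are classical. The exact complex of
Lemma \ref{lem:koszul} is familiar from the theory of multiplicities
\cite[Chapter IV]{S}, and chasing regularity through a Koszul complex is a
standard way to prove Mumford's theorem \cite[Theorem 1.8.3]{L}. The proof that
$e_t\geq 0$ is the same as Niu's. Our contribution is the recursion
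(\ref{eq:rec}) and the observation that it suffices; we know of no earlier
proof along these lines.

Section 2 contains the whole proof of linearity and of $e\geq 0$. Section 3
derives the two formulas for $e$ from it.

\section{Linearity from a recursion}

\noindent We keep the following notation to the end of the paper. Let $d$ be
the least integer for which $\sI(d)$ is globally generated, and let
$v_1,\dots,v_r$ be a basis of $V=H^0(\sI(d))$. For $t\geq 0$ put
$$\sF_t=\sI^t(dt),\qquad e_t=\reg\sF_t=\reg\sI^t-dt.$$
Since $V$ generates $\sI(d)$, the multiplication maps
$V\otimes\sF_t\to\sF_{t+1}$ are surjective.

\begin{definition}
Let $\mu:W\to\nP^n$ be the blowing-up along $\sI$, write
$\sI\cdot\sO_W=\sO_W(-E)$, and let $H$ be a hyperplane. The
\emph{$s$-invariant} of $\sI$ is the least real number $s$ for which
$s\mu^*H-E$ is nef.
\end{definition}

\begin{definition}
A coherent sheaf $\sG$ on $\nP^n$ is \emph{$m$-regular} if $H^i(\sG(m-i))=0$
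for all $i>0$. Its \emph{regularity} $\reg\sG\in\nZ\cup\{-\infty\}$ is the
infimum of such $m$.
\end{definition}

Mumford's theorem \cite[Theorem 1.8.3]{L} says that if $\sG$ is $m$-regular,
then $\sG$ is $(m+1)$-regular and $\sG(m)$ is globally generated. We also
recall that an exact sequence $0\to\sG_p\to\dots\to\sG_0\to\sG\to 0$ of
coherent sheaves gives
\begin{equation}\label{eq:chase}
\reg\sG\leq\max_j\,\{\reg\sG_j-j\}.
\end{equation}
For $p=1$ this is read off from the long exact sequence of cohomology, and the
general case follows by induction on $p$.

\begin{lemma}\label{lem:koszul}
For $t\gg 0$ the Koszul complex
$$0\to\wedge^rV\otimes\sF_{t+1-r}\to\dots\to\wedge^2V\otimes\sF_{t-1}
\to V\otimes\sF_t\to\sF_{t+1}\to 0$$
is exact.
\end{lemma}

\begin{proof}
It is enough to check this on each member $U$ of a finite affine cover of
$\nP^n$. The graded ring $R=\bigoplus_{t\geq 0}\Gamma(U,\sF_t)$ is generated
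over $R_0=\Gamma(U,\sO_{\nP^n})$ by $v_1,\dots,v_r$, so it is Noetherian. Over
$U$, our complex is the part of degree $t+1$ of the Koszul complex
$\wedge^\bullet V\otimes R$ of $v_1,\dots,v_r$. The homology of the latter is a
finitely generated graded $R$-module. It is killed by every $v_j$, because
exterior multiplication by $v_j$ is a null-homotopy for multiplication by
$v_j$. Hence it is finitely generated over $R_0$, and so it is nonzero in only
finitely many degrees.
\end{proof}

This is all that is needed for the first assertion of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:linear}
If $s=d$, there is an integer $e\geq 0$ such that $e_t=e$ for all $t\gg 0$.
\end{theorem}

\begin{proof}
First, $e_t\geq 0$ for $t\geq 1$. Otherwise $\sI^t(dt-1)$ is globally
generated, so $(dt-1)\mu^*H-tE$ is nef and $s\leq d-1/t$.

Now put $m_t=\max_{0\leq j\leq t}\{e_{t-j}-j\}$, so that $m_t\geq e_t\geq 0$
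and
\begin{equation}\label{eq:m}
m_{t+1}=\max\{e_{t+1},\ m_t-1\}.
\end{equation}
For $t\gg 0$, Lemma \ref{lem:koszul} and (\ref{eq:chase}) give
$e_{t+1}\leq m_t$, which is (\ref{eq:rec}). Hence $m_{t+1}\leq m_t$, and the
nonnegative integers $m_t$ are eventually equal to some $e\geq 0$. Then
(\ref{eq:m}) reads $e=\max\{e_{t+1},e-1\}$, that is, $e_{t+1}=e$.
\end{proof}

\begin{remark}
The same argument proves the linearity theorem of \cite{K,CHT}. Let $I$ be a
nonzero proper homogeneous ideal in a polynomial ring, and let $I_{\leq c}$ be
the ideal generated by its forms of degree at most $c$. Following Kodiyalam,
take the least $\delta$ such that $I^{p+1}=I_{\leq\delta}I^p$ for some $p$, and
put $\epsilon_t=\reg I^t-\delta t$. Then $\epsilon_t\geq 0$, for otherwise
$I^t$ is generated in degrees less than $\delta t$ and
$I^t=I_{\leq\delta-1}I^{t-1}$.

Place generators of $I_{\leq\delta}$, of degrees at most $\delta$, in the first
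component of the Rees algebra $\bigoplus I^t$. The ideal they generate contains
all components of large index, so their Koszul complex is exact in large index.
This resolves $I^{t+1}$ by modules $G_j$, each a direct sum of modules
$I^{t-j}(-c)$ with $c\leq(j+1)\delta$. Since (\ref{eq:chase}) holds for graded
modules too, the $\epsilon_t$ satisfy (\ref{eq:rec}) and are eventually
constant.
\end{remark}

\section{The asymptotic regularity constant}

\noindent In this section we assume $s=d$, and we identify the integer $e$ of
Theorem \ref{thm:linear}. Let $\nP(V)=\Proj\Sym V$. The surjection
$\Sym V\otimes\sO_{\nP^n}\to\bigoplus\sF_t$ embeds
$W=\mathbf{Proj}\bigoplus\sF_t$ in $\nP^n\times\nP(V)$. The line bundle
$\sO(k,t)$ of the product restricts to
$$\sO_W(k,t)=\sO_W((k+dt)\mu^*H-tE).$$
Let $q$ be the projection of the product to $\nP(V)$.

\begin{definition}
The sheaf $\sO_W$ is \emph{$m$-regular with respect to $q$} if
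$$R^iq_*\sO_W(m-i,0)=0\quad\text{for all } i>0.$$
The infimum of such $m$ is $\reg_q\sO_W$.
\end{definition}

\begin{definition}
The sheaf $\sO_W$ is \emph{$(m,l)$-regular} if
$$H^{a+b}(\sO_W(m-a,l-b))=0\quad\text{for all } a,b\geq 0
\text{ with } a+b>0.$$
The infimum of those $m$ for which this holds with some $l$ is $b_1(\sO_W)$.
\end{definition}

As on $\nP^n$, both conditions persist when the indices are increased; see
\cite[Example 1.8.24]{L} and \cite[Theorem 2.1(1)]{HSS}. For the relative
regularity we localize on $\nP(V)$, as Chardin does in
\cite[Proposition 5.1]{C}, but Lemma \ref{lem:koszul} again takes the place of
the finiteness theorem.

\begin{proposition}\label{pro:rel}
One has $\reg_q\sO_W=e$.
\end{proposition}

\begin{proof}
Let $U_j\subset\nP(V)$ be the affine chart $v_j\neq 0$. The open set
$W\cap q^{-1}U_j$ is affine over $\nP^n$. Its sheaf of algebras is the degree
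zero part of $(\bigoplus\sF_t)[v_j^{-1}]$, which is the direct limit of the
$\sF_t$ under multiplication by $v_j$. Cohomology on $\nP^n$ commutes with
direct limits, so
\begin{equation}\label{eq:lim}
\Gamma(U_j,R^iq_*\sO_W(k,0))=H^i(W\cap q^{-1}U_j,\sO_W(k,0))
=\varinjlim_t H^i(\sF_t(k)),
\end{equation}
with transition maps $v_j$. As $\sF_t$ is $e$-regular for large $t$, this
shows that $\sO_W$ is $e$-regular with respect to $q$.

Put $N_t=\bigoplus_{i>0}H^i(\sF_t(e-1-i))$. For large $t$ this
finite-dimensional space is nonzero, since $e_t=e$. Also for large $t$, Lemma
\ref{lem:koszul} resolves the kernel $\sK_t$ of $V\otimes\sF_t\to\sF_{t+1}$ by
$e$-regular sheaves, so $\sK_t$ is $e$-regular by (\ref{eq:chase}). Thus
$H^{i+1}(\sK_t(e-1-i))=0$ for $i>0$, and $V\otimes N_t\to N_{t+1}$ is
surjective.

Suppose that $\sO_W$ were $(e-1)$-regular with respect to $q$, and fix a large
$t$. By (\ref{eq:lim}) there is $c\geq 1$ with $v_j^cN_t=0$ for all $j$. Every
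monomial of degree $rc$ in $v_1,\dots,v_r$ is divisible by some $v_j^c$. Hence
$N_{t+rc}=\Sym^{rc}V\cdot N_t=0$, a contradiction.
\end{proof}

The number $b_1(\sO_W)$ is defined by cohomology on $W$. To translate it we use
a standard property of blowing-ups \cite[Lemma 3.3]{CEL}: there is an integer
$t_0$ such that
\begin{equation}\label{eq:blow}
H^i(W,\sO_W(k,t))=H^i(\nP^n,\sF_t(k))
\quad\text{for all } t\geq t_0,\ i\geq 0,\ k\in\nZ.
\end{equation}

\begin{proposition}\label{pro:bi}
One has $b_1(\sO_W)=e$.
\end{proposition}

\begin{proof}
By persistence we need only consider $l$ so large that $l-n\geq t_0$ and
$e_t=e$ for all $t\geq l-n$. Since $\dim W=n$, (\ref{eq:blow}) shows that
$\sO_W$ is $(m,l)$-regular exactly when
$$H^{a+b}(\sF_{l-b}(m-a))=0\quad\text{for all } a,b\geq 0
\text{ with } 0<a+b\leq n.$$
This holds if $m\geq e$, because $\sF_{l-b}$ is then $(m+b)$-regular.
Conversely, the conditions with $b=0$ say that $\sF_l$ is $m$-regular, so that
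$m\geq e$.
\end{proof}

Theorem \ref{thm:linear} and Propositions \ref{pro:rel} and \ref{pro:bi}
together prove Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BCV} W. Bruns, A. Conca and M. Varbaro,
\emph{Castelnuovo--Mumford regularity and powers}, arXiv:2107.14734.

\bibitem{C} M. Chardin,
\emph{Powers of ideals and the cohomology of stalks and fibers of morphisms},
Algebra Number Theory \textbf{7} (2013), 1--18; arXiv:1009.1271.

\bibitem{CEL} S. D. Cutkosky, L. Ein and R. Lazarsfeld,
\emph{Positivity and complexity of ideal sheaves},
Math. Ann. \textbf{321} (2001), 213--234.

\bibitem{CHT} S. D. Cutkosky, J. Herzog and N. V. Trung,
\emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity},
Compositio Math. \textbf{118} (1999), 243--261.

\bibitem{EH} D. Eisenbud and J. Harris,
\emph{Powers of ideals and fibers of morphisms},
Math. Res. Lett. \textbf{17} (2010), 267--273; arXiv:0807.4243.

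\bibitem{Ha} H. T. H\`a,
\emph{Asymptotic linearity of regularity and $a^*$-invariant of powers of
ideals}, arXiv:0911.5537.

\bibitem{HSS} M. Hering, H. Schenck and G. G. Smith,
\emph{Syzygies, multigraded regularity and toric varieties},
Compositio Math. \textbf{142} (2006), 1499--1506; arXiv:math/0502240.

\bibitem{K} V. Kodiyalam,
\emph{Asymptotic behaviour of Castelnuovo--Mumford regularity},
Proc. Amer. Math. Soc. \textbf{128} (2000), 407--411.

\bibitem{L} R. Lazarsfeld,
\emph{Positivity in Algebraic Geometry I}, Springer, Berlin, 2004.

\bibitem{N} W. Niu,
\emph{Some results on asymptotic regularity of ideal sheaves},
arXiv:1106.2585.

\bibitem{S} J.-P. Serre, \emph{Local Algebra}, Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
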